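\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title[VIRTUAL BILLIARDS WITHIN NONDEGENERATE QUADRICS]{VIRTUAL BILLIARDS WITHIN NONDEGENERATE QUADRICS: INTEGRABILITY AND THE FIELD OF RATIONAL INTEGRALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the virtual billiard within an arbitrary nondegenerate quadric in a pseudo--Euclidean space or in a pseudo--Riemannian space of nonzero constant curvature. Paraboloids, complex eigenvalues and Jordan blocks are allowed. We prove noncommutative and Liouville integrability, by explicit integrals of degree at most two in the velocity, and contact integrability in the light--like case. The dimension of the invariant isotropic manifolds is determined by the two largest invariant factors of the quadric. We then show that almost every trajectory is Zariski dense in its invariant manifold and that our integrals generate the field of all rational integrals. The only exceptions are light--like: one paraboloid in each dimension, which has exactly one more integral, and the case where the invariant manifolds are curves, in which the billiard may be periodic.
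\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The billiard within an ellipsoid is integrable in the Euclidean space, on the sphere and in the Lobachevsky space \cite{MV, Ves}, and also in pseudo--Euclidean spaces \cite{KT, DR}. B.~Jovanovi\'c and V.~Jovanovi\'c \cite{JJ1, JJ2} brought these models together under the name of virtual billiards. The particle moves from a point of a quadric to the second intersection of its line with the quadric, in whichever direction that point lies, and is reflected there. We consider this dynamics for all nondegenerate quadrics and determine its rational integrals.

Let $\mathbb E^{k,l}$ denote $\R^{k+l}$ with a scalar product $\langle\cdot,\cdot\rangle$ of signature $(k,l)$ and matrix $E=\diag(\pm1,\dots,\pm1)$. Fix $n\ge2$, a real vector space $W$ of dimension $n+1$, a nondegenerate symmetric bilinear form $B$ on $W$, and the quadric
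\[
Q=\{[x]\in\mathbb P(W)\,|\,B(x,x)=0\}.
\]
The ambient space $X\subset\mathbb P(W)$ is flat or curved:
\begin{itemize}
\item[(F)] $W=V\oplus\R$, $V=\mathbb E^{k,l}$, and $X=V\times\{1\}$ is the complement of the hyperplane at infinity;
\item[(C)] $W=V=\mathbb E^{k,l}$, and $X=\{\langle x,x\rangle=\pm1\}/\{\pm1\}$ is the complement of the absolute $\langle x,x\rangle=0$. We assume that $B$ is not proportional to $\langle\cdot,\cdot\rangle$.
\end{itemize}
Case (C) includes the elliptic, Lobachevsky, de Sitter and anti--de Sitter spaces. In both cases define $T\colon W\to V\subset W$ by
\[
\langle Tx,v\rangle=B(x,v),\qquad v\in V.
\]
Since $B(x,Ty)=\langle Tx,Ty\rangle$, the operator $T$ is self--adjoint with respect to $B$. It is not scalar, and its kernel has dimension $1$ in case (F) and $0$ in case (C). For $x\in Q\cap X$ the vector $Tx$ is the normal to $Q$.

A velocity $y\in T_xX$ is determined by $[x]$ and the bivector $\xi=x\wedge y$. The energy
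\[
H=\langle y,y\rangle\quad\text{in case (F)},\qquad
H=\langle x,x\rangle\langle y,y\rangle-\langle x,y\rangle^2\quad\text{in case (C)},
\]
is a quadratic form in $\xi$. The phase space is
\[
M_h=\{(x,y)\in TX\,|\,B(x,x)=0,\ H=h,\ J:=B(x,y)\neq0\}.
\]
The vector $z=y-B(y,y)x/(2J)$ satisfies $B(z,z)=0$, $B(x,z)=J$ and $x\wedge z=\xi$. Thus $[z]$ is the second intersection of the line with $Q$, and a point of $M_h$ is also represented by the pair $(x,z)$, up to $(x,z)\mapsto(sx,z/s)$.

\begin{definition}
The \emph{virtual billiard mapping} is $\phi=\phi_2\circ\phi_1$, where $\phi_1([x],\xi)=([z],\xi)$ and $\phi_2$ is the reflection
\[
\phi_2(x,y)=\Big(x,\ y-\frac{2B(x,y)}{B(Tx,x)}\,Tx\Big).
\]
It is defined where $[z]\in X$ and $B(Tz,z)\ne0$.
\end{definition}

Since $x\wedge z=z\wedge(-x)$, a trajectory is a sequence of pairs $(x_j,x_{j+1})$ with
\begin{equation}\label{rec}
x_{j+1}+x_{j-1}=L_j(T)x_j,\qquad L_j(\lambda)=\nu_j\lambda+\eta_j,\qquad \nu_j=\frac{2J}{B(Tx_j,x_j)},
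\end{equation}
where $\eta_j$ is determined by $B(x_{j+1},x_{j+1})=0$. The function $J=B(x_j,x_{j+1})$ does not depend on $j$.

Let $m_1,\dots,m_p$ be the monic invariant factors of $T$, ordered so that $m_{i+1}$ divides $m_i$, and let $d_i=\deg m_i$. Thus $m_1$ is the minimal polynomial. We set $m_2=1$ if $p=1$. Always $d_1\geq 2$ and $m_2(0)\neq0$. Put
\begin{equation}\label{N}
N=d_1+d_2-1,\qquad 2\le N\le n.
\end{equation}

The main integrability theorem of \cite[Section 3]{JJ2} concerns case (F) and the central quadrics $\sum x_i^2/a_i=1$. Then $T=EA^{-1}\oplus0$ with $A=\diag(a_1,\dots,a_n)$. It states that $\phi$ is noncommutatively integrable, and contact integrable for $h=0$. The invariant manifolds have dimension $N-1$, where $N$ is the number of distinct eigenvalues of $EA$ plus the number of multiple ones, in agreement with \eqref{N}. In case (C), again for diagonal quadrics, \cite{JJ2} gives a Lax representation and a Chasles theorem; see also \cite{JJ3}. In an indefinite signature, however, a quadric need not have principal axes. The operators $T$ with non--real eigenvalues fill an open set, and Jordan blocks occur as well.

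Several related results should be mentioned. Poles of higher order in $2\times2$ Lax matrices, and the associated degenerate elliptic coordinates, were studied by Harnad and Winternitz \cite{HW}. For geodesically equivalent pseudo--Riemannian metrics, Topalov \cite{To} showed that the number of independent integrals in the natural quadratic family is the degree of a minimal polynomial. This is a counterpart of the independence of the integrals $P_i$ below. For a Euclidean ellipsoid with distinct axes, the absence of further independent integrals follows from the nondegeneracy of the frequency map \cite{DR2}. That argument uses compact invariant tori, while virtual billiards generally have noncompact invariant manifolds.

\subsection*{Outline and results of the paper.}
Section 2 collects the symplectic and contact properties of $\phi$. In Section 3 we remove all restrictions on $T$ from the integrability theorem of \cite{JJ2}, in flat and curved spaces alike, and add Liouville integrability by $n-1$ explicit quadratic integrals (Theorem \ref{int}). The proof rests on a parametrization of the level sets (Proposition \ref{level}) by polynomials of Jacobi--Mumford type \cite{Mu}.

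In Section 4 we prove that the number $N-1$ is optimal. Almost every trajectory is Zariski dense in its invariant manifold, and every rational integral is a rational function of the integrals of Section 3 (Theorem \ref{field}). The theorem covers all $h\ne0$, and $h=0$ for $N\ge3$, with one exception: if $h=0$ and $T$ is nilpotent, exactly one more generator is needed. For $h=0$ and $N=2$ the statement can fail (Example \ref{circle}). Degenerate quadrics, that is cones and cylinders, are not considered.

\section{Symplectic and contact properties of the billiard mapping}

The facts in the first two subsections are known for the quadrics of \cite{JJ2}; see also \cite{KT, KT2}. We give short proofs in our setting.

\subsection{Hamiltonian description.}
On $TX$ take the forms $\theta=\langle y,dx\rangle$ and $\omega=d\theta$. As $J\neq0$, the manifold $M_h$ is a cross--section of the geodesic flow in a regular level of $H$. So it is symplectic, of dimension $2n-2$. We write $\nabla$ for gradients with respect to $B$.

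\begin{lemma}\label{sympl}
{\rm (i)} The Poisson bracket on $M_h$ of two polynomials in $\xi$ is
\begin{equation}\label{bracket}
\{F_1,F_2\}=B(T\nabla_xF_1,\nabla_yF_2)-B(T\nabla_yF_1,\nabla_xF_2).
\end{equation}

{\rm (ii)} The mapping $\phi$ is symplectic.
\end{lemma}

\begin{proof}
(i) The vector $T\nabla F$ is the gradient of $F$ along $V$ with respect to $\langle\cdot,\cdot\rangle$. Hence \eqref{bracket} is the canonical bracket of $TX$ in case (F), and of $TV$ in case (C). In that space $M_h$ is given by fixing the values of $B(x,x)$ and $\langle y,y\rangle$, and in case (C) also of $\langle x,x\rangle$ and $\langle x,y\rangle$. The flows of all these constraints except $B(x,x)$ preserve $x\wedge y$. The correction term in Dirac's formula therefore involves only a diagonal entry of a skew--symmetric matrix, and vanishes.

(ii) The map $\xi\colon M_h\to\Lambda^2W$ is an immersion, because the line is transversal to $Q$. By \eqref{bracket}, the brackets of the components of $\xi$ are linear functions of $\xi$. Since $\phi_1$ preserves $\xi$, it is symplectic. The reflection $\phi_2$ preserves $\theta$, because $\langle Tx,dx\rangle=B(x,dx)=0$ on $M_h$.
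\end{proof}

\subsection{Contact description.}\label{contact}
The group $\R^*$ acts on $M_0$ by $y\mapsto sy$, and the quotient $\bar M$ is identified with the hypersurface $J=1$. The generator $Z$ of the action is transversal to this hypersurface and $i_Z\omega=\theta$. Therefore $\beta=\theta|_{J=1}$ is a contact form, and $M_0$ is its symplectization, with $\theta=J\beta$. The mapping $\phi$ commutes with the action and preserves $\omega$ and $J$. So it induces a mapping $\bar\phi$ of $\bar M$ which preserves $\beta$.

The correspondence $\bar F\mapsto J\bar F$ takes the Jacobi bracket of $\bar M$ to the Poisson bracket of $M_0$, and the Reeb field is the Hamiltonian field of $J$. For a function $F$ homogeneous of degree $e$ in $y$, put $\bar F=F/J^e$. If $F_1,F_2$ commute with $J$, then
\begin{equation}\label{jacobi}
\{J\bar F_1,J\bar F_2\}=J^{2-e_1-e_2}\{F_1,F_2\}.
\end{equation}

\subsection{The complex phase space.}
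Let $\M_h$ be the variety of complex pairs $([x],\xi)$ with $[x]\in Q_\C\cap X_\C$, $\xi\in x\wedge W_\C$, $H=h$ and $J\ne0$. Here $X_\C$ is the complement of the complex hyperplane at infinity or of the complex absolute.

\begin{lemma}\label{birat}
If $(n,h)\ne(2,0)$, then $\M_h$ is smooth and irreducible. If $h\neq0$ or $N\ge3$, then $\phi$ is a birational transformation of $\M_h$.
\end{lemma}

\begin{proof}
The base $Q_\C\cap X_\C$ is irreducible. The fibres are open subsets of the level $h$ of a nondegenerate quadratic form on $\C^n$. This proves the first claim.

The involution $\phi_2$ is defined on a dense set, as $T$ is not scalar. It remains to see that $[z]\in X_\C$ at some point of $\M_h$. For $h\ne0$ take a generic line and scale $\xi$. Let $h=0$ and $N\ge3$, so that $n\ge3$. The light--like lines through $[x]$ leave $X_\C$ at the points of an irreducible quadric $C_x$ of dimension $n-2$. If always $[z]\notin X_\C$, then $C_x\subset Q_\C$ for all $[x]$. In case (F) this means that $B|_V$ is proportional to $\langle\cdot,\cdot\rangle$. Then $T|_V$ is scalar and $N=2$, a contradiction. In case (C), $C_x$ is the section of the absolute by the polar hyperplane of $x$. Infinitely many such sections cannot lie in the $(n-2)$--dimensional intersection of $Q_\C$ with the absolute.
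\end{proof}

For $(n,h)\neq(2,0)$ it follows that a proper subvariety of $\M_h$ meets the real locus $M_h$ in a set of measure zero.

\section{Noncommutative and Liouville integrability}

\subsection{The integrals.}
Set
\[
q_\lambda(x,y)=B\big((\lambda-T)^{-1}x,y\big),\qquad
\LL_\lambda=\begin{pmatrix}q_\lambda(x,x)&q_\lambda(x,y)\\ q_\lambda(x,y)&q_\lambda(y,y)\end{pmatrix},
\]
\[
P(\lambda)=-m_1(\lambda)m_2(\lambda)\det\LL_\lambda .
\]
The matrix $\LL_\lambda$ is a homogeneous version of the Lax matrix of \cite{Fe, JJ1}. For the quadrics of \cite{JJ2}, our $\lambda$ is the reciprocal of the parameter used there.

By the canonical form of a pair of real symmetric matrices \cite{GLR}, $W$ is a $B$--orthogonal sum of subspaces on each of which $T$ is a real Jordan block. Collecting the $i$-th largest blocks of all eigenvalues, we get an orthogonal decomposition
\[
W=W_1\oplus\dots\oplus W_p,\qquad W_i=\R[T]e_i\cong\R[\lambda]/(m_i).
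\]
We have $q_\lambda(e_i,e_i)=\varepsilon_i/m_i$ for a polynomial $\varepsilon_i$, which is prime to $m_i$ because $B|_{W_i}$ is nondegenerate. Write $x=\sum f_i(T)e_i$ and $y=\sum g_i(T)e_i$. Then
\begin{equation}\label{polar}
m_1q_\lambda(x,y)\equiv\sum_i\varepsilon_i\frac{m_1}{m_i}f_ig_i\pmod{m_1},
\end{equation}
and the left side is a polynomial of degree less than $d_1$. Define the residues
\begin{align}
\Phi_{is}&=f_ig_s-f_sg_i \bmod m_s, && 1\le i<s\le p,\label{Phi}\\
G_s&=\sum_{i<s}\varepsilon_i\frac{m_1}{m_i}\,\Phi_{is}^2 \bmod m_s, && 2\le s\le p.\label{G}
\end{align}
A residue modulo $m_s$ is identified with the list of its $d_s$ coefficients, and $\Phi$ stands for the collection of all $\Phi_{is}$. The functions $P$, $\Phi$, $G_s$ depend only on $\xi$, so they may be evaluated on $(x,z)$ as well. The passage from $\Phi$ to the $G_s$ follows Thimm's method of chains of subalgebras \cite{Th}.

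\begin{lemma}\label{integrals}
{\rm (i)} $P=P_0+P_1\lambda+\dots+P_{N-1}\lambda^{N-1}$ is a polynomial. On $M_h$ we have $P_{N-1}=J^2$ and $P_0=\kappa h$, with a constant $\kappa\neq0$. For arbitrary vectors $x,y$,
\begin{equation}\label{cong}
P\equiv-\sum_{s=2}^p\varepsilon_s\frac{m_2}{m_s}\,G_s\pmod{m_2}.
\end{equation}

{\rm (ii)} $P$ and $\Phi$ are integrals of $\phi$.

{\rm (iii)} The coefficients of $\Phi$ span a Lie algebra. The $P_i$ commute with each other and with $\Phi$. All coefficients of $G_2,\dots,G_p$ commute with each other.
\end{lemma}

\begin{proof}
(i) Choose polynomial representatives of $f_i,g_i$. Up to a polynomial matrix, $\LL_\lambda$ equals $\sum_i(\varepsilon_i/m_i)(f_i,g_i)^t(f_i,g_i)$. The determinant of this sum is
\[
\sum_{i<s}\frac{\varepsilon_i\varepsilon_s}{m_im_s}(f_ig_s-f_sg_i)^2,
\]
and it differs from $\det\LL_\lambda$ by a polynomial divided by $m_1$. Hence $P$ is a polynomial satisfying \eqref{cong}. Its degree and leading coefficient follow from
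\begin{equation}\label{expand}
q_\lambda(x,y)=B(x,y)\lambda^{-1}+B(Tx,y)\lambda^{-2}+\cdots .
\end{equation}

In case (C) we have $q_0=-\langle\cdot,\cdot\rangle$, so $P_0=-m_1(0)m_2(0)H$. In case (F), let $\mathbf B$ be the matrix of $B$ and $\mathbf E=\diag(E,0)$. Then $T=\mathbf E\mathbf B$, and $q_\lambda$ has the matrix $(\lambda\mathbf B^{-1}-\mathbf E)^{-1}$. By Schur's formula,
\[
\frac{m_1\cdots m_p}{\det\mathbf B}\,\det\LL_\lambda=
\det\begin{pmatrix}\lambda\mathbf B^{-1}-\mathbf E&x&y\\ x^t&0&0\\ y^t&0&0\end{pmatrix}.
\]
The last coordinates of $x$ and $y$ are $1$ and $0$, so at $\lambda=0$ the right side is $\pm\langle y,y\rangle$. It remains to recall that $m_i(0)\ne0$ for $i\ge2$.

(ii) Consider a step $(x,z)\mapsto(z,z')$ of \eqref{rec}, with $z'=-x+L(T)z$. The invariance of $\Phi$ is immediate from \eqref{Phi}. We claim that
\begin{equation}\label{gram}
\begin{aligned}
q_\lambda(z,z')&=-q_\lambda(x,z)+L\,q_\lambda(z,z),\\
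q_\lambda(z',z')&=q_\lambda(x,x)-2L\,q_\lambda(x,z)+L^2q_\lambda(z,z).
\end{aligned}
\end{equation}
In each line the two sides differ by a polynomial. By \eqref{expand}, $B(z,z)=0$ and $\nu B(Tz,z)=2J$, both sides vanish at $\lambda=\infty$. This proves \eqref{gram}, which implies the invariance of $\det\LL_\lambda$.

(iii) Let $\mathfrak z$ be the Lie algebra of $B$--skew operators commuting with $T$. The forms $B(Kx,y)$, $K\in\mathfrak z$, are the linear functionals on the exterior square of the $\R[\lambda]$--module $W$. This square is $\bigoplus_{i<s}\R[\lambda]/(m_s)$, so these forms are exactly the linear combinations of the coefficients of $\Phi$. By \eqref{bracket}, the flow of $B(Kx,y)$ is the diagonal action of $\exp(tTK)$, and $TK\in\mathfrak z$. This flow preserves $\LL_\lambda$ and the span of the coefficients of $\Phi$. So this span is a Lie algebra commuting with $P$.

Next, $(\nabla_x,\nabla_y)\det\LL_\lambda=2(\lambda-T)^{-1}(x,y)\adj\LL_\lambda$, and
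\[
T(\lambda-T)^{-1}(\lambda'-T)^{-1}=\frac{\lambda(\lambda-T)^{-1}-\lambda'(\lambda'-T)^{-1}}{\lambda'-\lambda}.
\]
Thus $\{\det\LL_\lambda,\det\LL_{\lambda'}\}$ is the difference of the two off--diagonal entries of
\[
4\adj\LL_\lambda\,\frac{\lambda\LL_\lambda-\lambda'\LL_{\lambda'}}{\lambda'-\lambda}\,\adj\LL_{\lambda'}
=4\,\frac{\lambda\det\LL_\lambda\,\adj\LL_{\lambda'}-\lambda'\det\LL_{\lambda'}\,\adj\LL_\lambda}{\lambda'-\lambda}.
\]
This matrix is symmetric, so the $P_i$ commute.

Finally, for $s\ge2$ let $C_s$ be the residue modulo $m_2$ of $P$, evaluated on the projections of $x,y$ to $W_1\oplus\dots\oplus W_s$, and let $C_1=0$. By \eqref{cong}, $C_s$ is a function of the $\Phi_{ii'}$ with $i<i'\le s$. It commutes with these $\Phi_{ii'}$, because their flows preserve $W_1\oplus\dots\oplus W_s$ and the matrix $\LL_\lambda$ of the projections. Hence all coefficients of all $C_s$ commute. Since $C_{s-1}-C_s\equiv\varepsilon_s(m_2/m_s)G_s \pmod{m_2}$, the coefficients of $G_s$ are linear combinations of them.
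\end{proof}

\subsection{The level sets.}
To a pair $(x,z)$ we attach the polynomials
\begin{equation}\label{abc}
a=m_1q_\lambda(x,x),\quad b=m_1q_\lambda(x,z),\quad c=m_1q_\lambda(z,z),\qquad b^2-ac=P\,\frac{m_1}{m_2}.
\end{equation}
By \eqref{expand}, $B(x,x)=0$ if and only if $\deg a\le d_1-2$, and the coefficient of $\lambda^{d_1-1}$ in $b$ is $J$. Moreover, $[x]\in X_\C$ if and only if $a(0)\neq0$. Indeed, $a(0)=-m_1(0)\langle x,x\rangle$ in case (C). In case (F), $a(0)=\varepsilon_1(0)f_1(0)^2$ by \eqref{polar}, and $V=TW$ is the hyperplane $f_1(0)=0$.

\begin{proposition}\label{level}
Let $(n,h)\ne(2,0)$. There is a dense Zariski open set $\M^\circ\subset\M_h$ with the following properties.

{\rm (i)} At each of its points $\Phi_{12}$ is invertible. The roots of $P$ are simple, and the nonzero ones are not roots of $m_1$. The polynomial $a$ has exactly $d_1-2$ roots, all simple, and it is prime to $\lambda m_1P$.

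{\rm (ii)} $P_1,\dots,P_{N-1}$ and the coefficients of $G_3,\dots,G_p$ are algebraically independent on $\M^\circ$.

{\rm (iii)} Every nonempty level set $Y\subset\M^\circ$ of $(J,P,\Phi)$ has dimension $N-1$. It is irreducible if $h\ne0$ or $N\geq3$.
\end{proposition}

\begin{proof}
We work over $\C$. Every invertible residue modulo a polynomial is then a square. If $p=1$, all statements modulo $m_2$ are void and $u_2=0$ below.

\emph{Step 1: the values of $\Phi$.} Let $\sigma=(\Phi_{12},\Phi_{1s},\Phi_{2s})_{s\ge3}$ be an arbitrary collection of residues with $\Phi_{12}$ invertible. Put
\[
u_1=e_1-\sum_{s\ge3}\frac{\Phi_{2s}}{\Phi_{12}}(T)\,e_s,\qquad
u_2=e_2+\sum_{s\ge3}\frac{\Phi_{1s}}{\Phi_{12}}(T)\,e_s,
\]
and $U=\C[T]u_1\oplus\C[T]u_2$. Then $\dim U=d_1+d_2=N+1$. The components of any pair $(x,z)$ satisfy $\Phi_{12}f_s\equiv\Phi_{1s}f_2-\Phi_{2s}f_1 \pmod{m_s}$, and likewise for the $g_i$. So a pair has the values $\sigma$ if and only if
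\[
x,z\in U\quad\text{and}\quad f_1g_2-f_2g_1\equiv\Phi_{12}\pmod{m_2}.
\]
In particular, $\sigma$ determines all $\Phi_{is}$ and $G_s$. Call $\sigma$ \emph{regular} if $B|_U$ is nondegenerate and $m_1q_\lambda(u_1,u_1)$ is prime to $m_1$. This open condition holds when $u_1=e_1$ and $u_2=e_2$.

\emph{Step 2: the values of $P$.} Consider the pairs $(\sigma,P)$ with $\deg P\le N-1$, $P_0=\kappa h$ and \eqref{cong}. Since $m_2(0)\ne0$ and $d_1\ge2$, they form an affine bundle over the irreducible space of all $\sigma$. We claim that $(P,G_3,\dots,G_p)$ takes generic values on this bundle, subject only to $P_0=\kappa h$. Indeed, given such values, \eqref{cong} determines $G_2$, and all $G_s$ are invertible. Take $\Phi_{2s}=0$ for $s\geq3$. Then $G_s=\varepsilon_1\Phi_{1s}^2$ for $s\ge2$, and we can solve for $\Phi_{1s}$.

Call $(\sigma,P)$ \emph{admissible} if $\sigma$ is regular, $\deg P=N-1$ and the roots of $P$ are as in (i). Admissible pairs form a dense open subset of the bundle. Define $\M^\circ$ by requiring that $(\sigma,P)$ be admissible and that $a$ be as in (i). We show next that every admissible pair, with either value $J=\pm\sqrt{P_{N-1}}$, is attained on $\M^\circ$. This gives $\M^\circ\neq\emptyset$ and (ii).

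\emph{Step 3: the equations for $z$.} Fix an admissible pair and $J$. Let $Q_U^\circ$ be the set of $[x]\in\mathbb P(U)$ for which $a$ has degree $d_1-2$ and is as in (i). It is open in the smooth irreducible quadric $Q_\C\cap\mathbb P(U)$ of dimension $N-1$. It is nonempty, because replacing $x$ by $f(T)x$ multiplies $a$ by $f^2$ modulo $m_1$. So, starting from $u_1$, we obtain every $a$ of degree less than $d_1$ that is prime to $m_1$.

Let $[x]\in Q_U^\circ$. The polynomials $f_1,f_2$ have no common root with $m_2$, since such a root would be a root of $a$. Thus the linear map
\begin{equation}\label{wedge}
U\to\C[\lambda]/(m_2),\qquad z\mapsto f_1g_2-f_2g_1,
\end{equation}
is onto. Its kernel has dimension $d_1$ and contains $\C[T]x$. As $a$ is prime to $m_1$, the latter space also has dimension $d_1$, so they coincide. The vectors $z$ giving the prescribed $\sigma$ therefore form a coset of $\C[T]x$. Adding $f(T)x$ to $z$ adds $fa$ to $b$ modulo $m_1$. Hence $z\mapsto b$ is a bijection of the coset onto the polynomials of degree less than $d_1$.

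We claim that $(x,z)\in Y$ if and only if $b$ has leading term $J\lambda^{d_1-1}$ and
\begin{equation}\label{eqb}
\tilde c=\frac{b^2-Pm_1/m_2}{a}\quad\text{is a polynomial of degree at most }d_1-2.
\end{equation}
Necessity follows from \eqref{abc}. Conversely, assume these conditions, and let $c$ and $P_z$ be the polynomials of the pair $(x,z)$. Both $P$ and $P_z$ satisfy \eqref{cong} with the same right side. So $a(c-\tilde c)=(P-P_z)m_1/m_2$ is divisible by $m_1$. As $\deg(c-\tilde c)<d_1$, we get $c=\tilde c$. Therefore $B(z,z)=0$, $P_z=P$ and $H=h$, which proves the claim.

The conditions on the leading term and on $\deg\tilde c$ fix the two highest coefficients of $b$. The other $d_1-2$ coefficients are determined by
\begin{equation}\label{signs}
b(\lambda_i)=\pm\sqrt{(Pm_1/m_2)(\lambda_i)}
\end{equation}
at the roots $\lambda_i$ of $a$, with an arbitrary choice of signs. Thus $Y$ is an unramified covering of $Q_U^\circ$ of degree $2^{d_1-2}$, and $\dim Y=N-1$.

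\emph{Step 4: connectedness.} If $h\ne0$ or $N\ge3$, then $P$ has a nonzero root $\zeta$, and it is a simple root of $Pm_1/m_2$. Move one root $\lambda_i$ of $a$ towards $\zeta$, once around $\zeta$, and back along the same path, avoiding the other roots of $\lambda m_1Pa$. The resulting loop $a_t$ is contractible in the group of invertible residues modulo $m_1$. Squaring is an unramified covering of this group, so $a_t\equiv f_t^2a$ for a closed loop $f_t$ based at $1$. Then $[f_t(T)x]$ is a loop in $Q_U^\circ$ whose monodromy changes the $i$-th sign in \eqref{signs} and no other. So the covering $Y$ is connected, and hence irreducible.
\end{proof}

\subsection{Integrability.}
We use the definitions of \cite{JJ2}. A symplectic mapping in dimension $2m$ is \emph{noncommutatively integrable}, with $r$--dimensional isotropic invariant manifolds, if it has a Poisson algebra of integrals containing $2m-r$ almost everywhere independent functions, $r$ of which are central. The case $r=m$ is Liouville integrability. In the contact version \cite{KT2, Jo} one uses the Jacobi bracket, and the integrals are also preserved by the Reeb flow.

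\begin{theorem}\label{int}
Let $Q$ be any nondegenerate quadric in a space {\rm (F)} or {\rm (C)}, and let $h\in\R$.

{\rm (i)} The virtual billiard is noncommutatively integrable on $M_h$ by means of $P$ and $\Phi$. The functions $P_1,\dots,P_{N-1}$ are independent and central, and the regular level sets are isotropic manifolds of dimension
\[
N-1=\deg m_1+\deg m_2-2.
\]

{\rm (ii)} It is Liouville integrable. The functions $P_1,\dots,P_{N-1}$ and the coefficients of $G_3,\dots,G_p$ are $n-1$ independent commuting integrals, quadratic in the velocity.

{\rm (iii)} For $h=0$, the mapping $\bar\phi$ is contact integrable in the noncommutative sense by means of $\bar P$ and $\bar\Phi$. The functions $\bar P_1,\dots,\bar P_{N-2}$ are independent and central, and the regular level sets are pre--isotropic of dimension $N-1$. Together with the coefficients of $\bar G_3,\dots,\bar G_p$, these functions form $n-2$ independent commuting integrals preserved by the Reeb flow.
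\end{theorem}

\begin{proof}
Invariance and the commutation relations are given by Lemma \ref{integrals}. If $(n,h)=(2,0)$, then $\dim M_0=2$, $N=2$ and $P=J^2\lambda$, and the claims reduce to $dJ\ne0$. Otherwise apply Proposition \ref{level} and the remark after Lemma \ref{birat}.

By part (iii) of the proposition, there are $(2n-2)-(N-1)$ almost everywhere independent functions among $P$ and $\Phi$. By part (ii), $N-1$ of them are central. Their Hamiltonian fields span the tangent spaces of the regular level sets, which are therefore isotropic. This proves (i). The number of functions in (ii) is
\[
N-1+d_3+\dots+d_p=\dim W-2=n-1,
\]
and they are independent by part (ii) of the proposition.

For (iii), note that $J$ is central, since $J^2=P_{N-1}$. So all the integrals are preserved by the Reeb flow, and \eqref{jacobi} transfers the commutation relations to $\bar M$. The level sets in $\bar M$ are the level sets in $M_0$ with $J=1$. They are isotropic for $d\beta$ and tangent to the Reeb field, hence pre--isotropic. Fixing $J=1$ lowers each count of independent functions by one.
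\end{proof}

\begin{exm}
Take a central quadric in $\mathbb E^{s,s}$, $s\ge2$, for which $T|_V$ consists of $s$ Jordan blocks of size two with the same eigenvalue $\alpha\ne0$. Then $m_1=\lambda(\lambda-\alpha)^2$ and $m_2=(\lambda-\alpha)^2$. The invariant manifolds are three--dimensional for every $s$. For $T|_V=\alpha$, which has the same characteristic polynomial, they are curves.
\end{exm}

\section{Density of trajectories and the field of rational integrals}

\subsection{Statement of the theorem.}\label{statement}
A \emph{rational integral} is a $\phi$--invariant rational function on $\M_h$. A property holds at a \emph{very general} point if it holds outside a countable union of proper subvarieties. It then holds at almost every point of $M_h$.

One quadric plays a special role. If $T$ is nilpotent, we are in case (F), with $p=1$, $m_1=\lambda^{n+1}$ and $N=n$. Changing the cyclic vector, and if necessary the signs of both forms, we may assume $\varepsilon_1=1$. In the coordinates $f_1=1+x_1\lambda+\dots+x_n\lambda^n$ on $X$, the metric and the quadric are
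\begin{equation}\label{parab}
\langle y,y\rangle=\sum_{i=1}^ny_iy_{n+1-i},\qquad Q\colon\quad 2x_n+\sum_{i=1}^{n-1}x_ix_{n-i}=0.
\end{equation}
This paraboloid is preserved by the homotheties $x_i\mapsto t^ix_i$. The corresponding momentum is
\[
D=\sum_{i=1}^n i\,x_iy_{n+1-i}.
\]
Its derivative along a line is $(n+1)h/2$. It is preserved by reflections, because the generator of the homotheties is tangent to $Q$. So $D$ is an integral for $h=0$.

\begin{theorem}\label{field}
Suppose that $h\ne0$ or $N\ge3$.

{\rm (i)} Unless $h=0$ and $T$ is nilpotent, the trajectory of a very general point of $\M_h$ is Zariski dense in its $(N-1)$--dimensional level set $Y$. The field of rational integrals is generated by $J$ and the coefficients of $P$ and $\Phi$.

{\rm (ii)} If $h=0$ and $T$ is nilpotent, the Zariski closure of a very general trajectory has dimension $n-2$. The field of rational integrals is generated by the $n$ independent functions $J,P_1,\dots,P_{n-2},D$.
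\end{theorem}

We shall map a trajectory to a cyclic subgroup of a generalized Jacobian and estimate the closure of that subgroup. The recurrence \eqref{rec} is a form of the continued fraction algorithm for a quadratic irrationality. The relation of that algorithm to generalized Jacobians, and to the closure of the multiples of the point $\tau$ below, was studied by Zannier \cite{Za}. The use of monodromy to exclude relations among abelian logarithms is classical; for the planar elliptical billiard see \cite{CZ}.

\subsection{Linearization on a generalized Jacobian.}
Fix a very general point of $\M_h$. By Lemma \ref{birat}, its trajectory $(x_j,x_{j+1})$, $j\geq0$, is defined and stays in $\M^\circ$. By Proposition \ref{level}(ii), the nonzero roots of $P$ are algebraically independent over the field generated by the roots of $m_1$. There is at least one such root.

Let $\Gamma$ be the smooth projective model of the irreducible curve
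\[
\mu^2=\Psi(\lambda):=Pm_1m_2/J^2 .
\]
The polynomial $\Psi$ is monic of degree $2N$, so $\Gamma$ has two points $\infty_\pm$, where $\mu\sim\pm\lambda^N$. Let $\mm$ be the part of the divisor of zeros of $\mu$ lying over the roots of $m_1$, and let $S$ be its support. Let $\mathcal O_S$ be the ring of rational functions regular at $S$, and $\mathcal O_\mm=\mathcal O_S/\mu\mathcal O_S$.

We use the following facts from \cite[Chapter V]{Se}. The divisors of degree zero on $\Gamma\setminus S$, modulo the divisors of functions congruent to $1$ modulo $\mm$, form a connected commutative algebraic group $\Jac_\mm$. The Abel map $\Gamma\setminus S\to\Jac_\mm$ is a morphism. Taking the divisor of a function defines a homomorphism of algebraic groups $\chi\colon\mathcal O_\mm^*\to\Jac_\mm$, trivial on constants. The Lie algebra of $\Jac_\mm$ is dual to the space of differentials with poles bounded by $\mm$, and integration identifies $\Jac_\mm$ with the quotient of this Lie algebra by $H_1(\Gamma\setminus S,\mathbb Z)$. The group and its invariant differentials are constructed algebraically, so they are compatible with automorphisms of the field $\C$.

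Put $\tau=[\infty_+-\infty_-]\in\Jac_\mm$.

\begin{lemma}\label{linear}
There is a morphism $\mathcal A$ from a Zariski open subset of $Y$ containing the trajectory to $\Jac_\mm$, such that $\mathcal A(x_j,x_{j+1})=j\tau$ for all $j\ge0$.
\end{lemma}

\begin{proof}
The function $w=J\mu/m_2$ satisfies $w^2=Pm_1/m_2$, so it is regular outside $\infty_\pm$. For $(x,z)\in Y$ let $\Delta(x,z)$ be the sum of the $d_1-2$ points of $\Gamma$ where $a=0$ and $w=b$. Write $a_j,b_j,\Delta_j$ for the data of $(x_j,x_{j+1})$. By \eqref{abc} and \eqref{gram},
\[
b_j^2-w^2=a_ja_{j+1},\qquad b_j+b_{j-1}=L_ja_j .
\]
Hence the functions
\[
\rho_j=\frac{b_j+w}{a_j}=\frac{a_{j+1}}{b_j-w}
\qquad\text{satisfy}\qquad \rho_j+\frac1{\rho_{j-1}}=L_j .
\]
The first expression shows that the finite poles of $\rho_j$ form $\Delta_j$. The second shows that its finite zeros form $\Delta_{j+1}$, because $b_{j+1}=-b_j$ at the roots of $a_{j+1}$. Both $b_j$ and $\pm w$ have leading term $J\lambda^{d_1-1}$ at $\infty_\pm$. Thus
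\begin{equation}\label{div}
(\rho_j)=\Delta_{j+1}-\Delta_j-\infty_++\infty_- .
\end{equation}
In particular, $\rho_j$ is a unit of $\mathcal O_S$.

By the description of the kernel of \eqref{wedge}, $x_0$ and $x_1$ generate the $\C[\lambda]$--module $U$. We claim that there is a $\C[\lambda]$--linear map
\[
\Lambda\colon U\to\mathcal O_\mm,\qquad \Lambda(x_0)=1,\quad\Lambda(x_1)=\rho_0.
\]
Suppose that $f(T)x_1+g(T)x_0=0$. Applying \eqref{wedge} with $x=x_0$, we find that $m_2$ divides $f$. Pairing with $x_0$, we find that $m_1$ divides $fb_0+ga_0$. So
\[
a_0(f\rho_0+g)=(fb_0+ga_0)+fw\in m_1\mathcal O_S+\mu\mathcal O_S .
\]
Now $a_0$ is a unit of $\mathcal O_S$. Also $m_1\in\mu\mathcal O_S$, since at every root of $m_1$ the order of $\Psi$ is at most that of $m_1^2$. To see the latter, recall that $m_2$ divides $m_1$, that the only possible common root of $P$ and $m_1$ is the simple root $0$ of $P$, and that $m_2(0)\neq0$. Therefore $f\rho_0+g=0$ in $\mathcal O_\mm$, which proves the claim.

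From \eqref{rec}, by induction,
\[
\Lambda(x_{j+1})=(L_j-1/\rho_{j-1})\Lambda(x_j)=\rho_j\Lambda(x_j),
\]
so all $\Lambda(x_j)$ are units. On the open subset of $Y$ where $\Lambda(x)$ is a unit, define
\[
\mathcal A(x,z)=[\Delta(x,z)-\Delta_0]-\chi(\Lambda(x)).
\]
This does not depend on the scaling of $(x,z)$, and it vanishes at $(x_0,x_1)$. By \eqref{div}, each step of the trajectory adds $[\Delta_{j+1}-\Delta_j]-\chi(\rho_j)=\tau$.
\end{proof}

\subsection{The closure of the multiples of $\tau$.}
The Zariski closure of $\{j\tau\,|\,j\ge0\}$ is a closed subsemigroup of an algebraic group, hence a subgroup. Let $\mathcal G$ be its identity component. The differentials
\[
\Omega=R(\lambda)\,d\lambda/\mu,\qquad\deg R\le N-2,
\]
have poles bounded by $\mm$. Let $\mathcal R$ be the space of those $R$ for which $\Omega$ annihilates the Lie algebra of $\mathcal G$. Then
\begin{equation}\label{dimG}
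\dim\mathcal G\ge N-1-\dim\mathcal R .
\end{equation}

\begin{lemma}\label{exact}
The space $\mathcal R$ has a basis such that, for each of its elements, $\Omega=d\psi$, where $\psi$ is a rational function on $\Gamma$ which is odd under $\mu\mapsto-\mu$ and vanishes at $\infty_\pm$.
\end{lemma}

\begin{proof}
Write $\Psi=(\lambda-\zeta)\Psi_0$, where $\zeta$ is a nonzero root of $P$. Let $\Bbbk\subset\C$ be the algebraic closure of the field generated by the roots of $\Psi_0$. It is countable, and $\zeta$ is transcendental over it.

\emph{Step 1: variation of $\zeta$.} The automorphisms of $\C$ over $\Bbbk(\zeta)$ preserve $\Gamma$, $\mm$ and $\infty_\pm$. So they preserve $\mathcal R$ and fix its reduced echelon basis. Clearing denominators, we obtain a basis consisting of polynomials $R(\lambda,\zeta)$ with coefficients in $\Bbbk$. Fix one of them.

We have $r\tau\in\mathcal G$ for some integer $r\ge1$, and the exponential map of $\mathcal G$ is onto. Hence there is a chain $\gamma$ in $\Gamma\setminus S$ with
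\begin{equation}\label{zero}
\partial\gamma=r(\infty_+-\infty_-),\qquad\int_\gamma\Omega=0 .
\end{equation}
Any $t\in\C\setminus\Bbbk$ is the image of $\zeta$ under an automorphism of $\C$ over $\Bbbk$. This automorphism carries the algebraic data $\Gamma,\mathcal G,\Omega$ to those of the curve $\Gamma_t\colon\mu^2=(\lambda-t)\Psi_0$, with $\Omega_t=R(\lambda,t)\,d\lambda/\mu$. Thus, for every such $t$, some chain on $\Gamma_t$ satisfies \eqref{zero} for $\Omega_t$.

\emph{Step 2: parity at $t=\infty$.} Choose $\varrho$ larger than the absolute values of all roots of $\Psi_0$. For $|t|>\varrho$, let $I(t)$ be the integral of $\Omega_t$ from the ramification point $\lambda=t$ to $\infty_+$, over the ray $\lambda=st$, $s\ge1$. On this ray
\[
\mu=(st)^N\sqrt{1-1/s}\,\sqrt{\Psi_0(st)/(st)^{2N-1}},
\]
where the last root is single--valued and tends to $1$ at infinity. So $I$ is holomorphic and single--valued in $|t|>\varrho$.

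The part of $\Gamma_t$ over $|\lambda|\ge\varrho$ is a disc without points of $S$. Hence \eqref{zero} takes the form
\[
2rI(t)+\int_{\gamma'}\Omega_t=0,
\]
where $\gamma'$ is a cycle lying over $|\lambda|\le\varrho$. There $\mu=\sqrt{-t}\,\sqrt{1-\lambda/t}\,\mu_0$, with $\mu_0^2=\Psi_0$. We may therefore regard $\gamma'$ as a cycle on the fixed curve $\mu_0^2=\Psi_0$. Its period is $I_{\gamma'}(t)/\sqrt{-t}$, with $I_{\gamma'}$ holomorphic and single--valued in $|t|>\varrho$. Consequently
\[
4r^2\,t\,I(t)^2+I_{\gamma'}(t)^2=0 .
\]
There are only countably many homology classes $\gamma'$. For one of them this equality holds at uncountably many $t$, and so identically. Since $-t$ has no meromorphic square root in $|t|>\varrho$, we conclude that $I\equiv0$.

\emph{Step 3: continuation to $t=\zeta$.} Let $\ell$ be a simple polygonal arc from $\infty$ to $\zeta$ which avoids the roots of $\Psi_0$ and is radial near $\infty$. For $t\in\ell$, the integral of $\Omega_t$ from $\lambda=t$ to $\infty_+$ along $\ell$ is the analytic continuation of $I$ along $\ell$. So it vanishes. Taking $t=\zeta$, we see that $\Omega$ has zero integral over both lifts of $\ell$.

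Choose as many such arcs as there are distinct roots of $\Psi_0$, disjoint except for their ends, so that each complementary region contains exactly one root. Their preimage in $\Gamma$ is a graph whose vertices are $\infty_\pm$ and the ramification point over $\zeta$. It is a deformation retract of $\Gamma$ with the points over the roots of $\Psi_0$ removed. The integral of $\Omega$ over every edge is zero. Hence $\Omega=d\psi$ for a rational function $\psi$ vanishing at the three vertices. As $\Omega$ is odd and $\psi$ vanishes at a ramification point, $\psi$ is odd.
\end{proof}

\begin{lemma}\label{count}
We have $\mathcal R=0$, unless $h=0$ and $T$ is nilpotent. In that case $\dim\mathcal R\le1$.
\end{lemma}

\begin{proof}
Let $\psi\neq0$ be as in Lemma \ref{exact}. For a root $\alpha$ of $m_1$ let $\delta_\alpha$ be the order of $\Psi$ at $\alpha$, and put $\delta=\sum\delta_\alpha$. The other $2N-\delta$ roots of $\Psi$ are simple. At the ramification points over them $\psi$ is regular and odd, so it vanishes. Counting also $\infty_\pm$, we find at least $2N-\delta+2$ zeros.

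All poles of $\psi$ lie in $S$. If $\delta_\alpha$ is even, $\Omega$ has a pole of order at most $\delta_\alpha/2$ at each of the two points over $\alpha$. If $\delta_\alpha$ is odd, it has a pole of order at most $\delta_\alpha-1$ at the single point over $\alpha$. In both cases $\psi$ has at most $\max(\delta_\alpha-2,0)$ poles over $\alpha$. Therefore
\begin{equation}\label{ineq}
2N-\delta+2\le\sum_\alpha\max(\delta_\alpha-2,0).
\end{equation}

If $P$ is prime to $m_1$, then $\delta=N+1$. The left side of \eqref{ineq} is $N+1$ and the right side is at most $N$, which is impossible. Otherwise we are in case (F) with $h=0$, and $\delta=N+2$, $\delta_0\ge2$. The left side is $N$. The right side is at most $N$ minus the number of nonzero roots of $m_1$. So $T$ is nilpotent and \eqref{ineq} is an equality. Then the divisor of $\psi$ is uniquely determined, and all elements of the basis in Lemma \ref{exact} are proportional.
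\end{proof}

\subsection{Proof of Theorem \ref{field}.}
(i) By Lemmas \ref{linear} and \ref{count} and by \eqref{dimG}, the closure of a very general trajectory has dimension at least $N-1$. By Proposition \ref{level}, the trajectory lies in the irreducible variety $Y$ of dimension $N-1$. So it is dense in $Y$.

Let $F$ be a rational integral. A very general trajectory stays in the set where $F$ is regular. Hence $F$ is constant on very general fibres of $(J,P,\Phi)\colon\M^\circ\to\C^{m}$, where $m$ is the number of these functions. The image of $(J,P,\Phi,F)$ then projects generically one--to--one onto the image of $(J,P,\Phi)$. In characteristic zero such a projection is birational, so $F$ is a rational function of $J,P,\Phi$.

(ii) Now the closure has dimension at least $n-2$, and it lies in a level set of $D$ on $Y$. By the argument in (i), it suffices to prove that $D$ is nonconstant on $Y$ and that its generic level sets are irreducible.

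We have $a\equiv f_1^2\pmod{\lambda^{n+1}}$, so the roots of $a$ determine $[x]$. By \eqref{signs}, the map $(x,z)\mapsto\Delta=p_1+\dots+p_{n-1}$ identifies $Y$ with an open subset of the symmetric power $\mathrm{Sym}^{n-1}\Gamma$. Replacing $z$ by the velocity $y$ changes $b$ by a multiple of $a$, and does not change the values $b(\lambda_i)=J\mu(p_i)$. With this choice $g_1=y_1\lambda+\dots+y_n\lambda^n$, and
\[
b\,a'/a\equiv2f_1'g_1\pmod{\lambda^{n+1}}.
\]
The coefficient of $\lambda^n$ on the right is $2D$. The form $b\,a'\,d\lambda/(\lambda^{n+1}a)$ is regular at infinity, so the residue theorem gives
\[
D=-\frac J2\sum_{i=1}^{n-1}\psi(p_i),\qquad\psi=\frac{\mu}{\lambda^{n+1}} .
\]
Thus $D$ is nonconstant on $Y$.

For generic $t$, the coverings $\psi$ and $t-\psi$ of the Riemann sphere have no common finite branch point. The intersection of their Galois closures is then unramified over $\C$, hence trivial. So the curve $\psi(p_1)+\psi(p_2)=t$ is irreducible. Since $n-1\ge2$, a level set of $\sum\psi(p_i)$ is fibred by curves of this family over the irreducible space of the remaining points $p_3,\dots,p_{n-1}$. A generic level set is therefore irreducible. \qed

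\begin{remark}
Even for the diagonal quadrics of \cite{JJ2}, Theorem \ref{field} gives additional information. For $h\ne0$, and for $h=0$ with $N\geq3$, no rational integral can reduce the dimension $N-1$ of the invariant manifolds found there, whatever the signature and the values of the semi--axes. The theorem makes no claim about smooth integrals on noncompact level sets.
\end{remark}

\begin{exm}
For $n=3$, the paraboloid \eqref{parab} is $x_3+x_1x_2=0$ in $\mathbb E^{2,1}$, with $\langle y,y\rangle=2y_1y_3+y_2^2$. Its light--like billiard has the three independent integrals $J$, $P_1$ and $D=x_1y_3+2x_2y_2+3x_3y_1$ on the four--dimensional space $M_0$. So a very general trajectory is Zariski dense in an algebraic curve. For $h\neq0$ the closure is a surface.
\end{exm}

\begin{exm}\label{circle}
The case $h=0$, $N=2$ has to be excluded from Theorem \ref{field}. The circle $x_1^2+x_2^2=1$ in $\mathbb E^{1,1}$ has $m_1=\lambda^3-\lambda$. A light--like chord joins $(x_1,x_2)$ to $\pm(x_2,x_1)$. All trajectories are $4$--periodic, and $x_1x_2$ is an integral independent of $J$. Closed light--like polygons in ovals are studied in \cite{GKT}.
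\end{exm}

\end{document}
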